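\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{question*}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\rk}{rk}

\title{A Staircase of Dimensions for Online Metric Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The points of an unknown metric space are revealed one at a time, and each must immediately receive a permanent image in $\ell_\infty^D$. Newman and Rabinovich (2020) showed that a deterministic algorithm can achieve distortion $1+\eps$ on $n$ points with $D=(n/\eps)^{O(n)}$, and asked what is possible in smaller dimension. We determine the optimal dimension for every constant distortion $\alpha$ outside a discrete set of breakpoints.

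Our first result is an online embedding with distortion $2+\eps$ and dimension $O_\eps(n)$, which is optimal. No constant distortion was previously known in subexponential dimension. Our second result is that below $2$ the dimension is exponential, with a base that is a step function of $\alpha$: it equals $\lceil\frac{\alpha}{2\alpha-2}\rceil^{n}$ up to polynomial factors whenever $\frac{\alpha}{2\alpha-2}$ is not an integer.

Next, we consider metrics of aspect ratio $\Phi$. Our third result is a deterministic online version of Matou\v{s}ek's theorem, with distortion $O(k)$ and dimension $O(n^{1/k}\log^3n\cdot\log 2\Phi)$. Finally, we show that distortion below $3/2$ requires superpolynomial dimension in every normed space.
\end{abstract}

\tableofcontents

\section{Introduction}

Many algorithms begin by representing their input as vectors, so that the distance between two objects can be read off from their coordinates. Such a representation is judged by its distortion and its dimension. When the whole metric is available, the trade-off between the two is well understood for the host $\ell_\infty$. Fr\'echet's map $x\mapsto(d(x,z))_z$ embeds every $n$-point metric isometrically into $\ell_\infty^n$. Matou\v{s}ek~\cite{Mat96} showed that distortion $2k-1$ is possible in dimension $O(kn^{1/k}\log n)$, and that distortion $\alpha$ requires dimension $n^{\Omega(1/\alpha)}$. In these constructions the image of a point depends on all the other points. They break down when the points arrive over time and a vector cannot be changed once it is issued.

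\smallskip\noindent\textbf{Online Metric Embeddings.}
We study deterministic algorithms. Their guarantees hold even against an \emph{adaptive} adversary, who chooses each point after seeing the earlier images.

\begin{definition}[Online Embedding]
Fix a normed space $V$. Distinct points $x_1,x_2,\dots$ of a metric space $(X,d)$ arrive in order, each with its distances to the earlier points. An \emph{online embedding} chooses $f(x_t)\in V$ as a function of the distances among $x_1,\dots,x_t$. Its \emph{distortion} on a sequence is the ratio between the largest and the smallest value of $\|f(x)-f(y)\|/d(x,y)$ over pairs $x\ne y$. Let $D(n,\alpha)$ be the least $D$ for which some online embedding into $\ell_\infty^D$ has distortion at most $\alpha$ on every sequence of at most $n$ points.
\end{definition}

Indyk, Magen, Sidiropoulos, and Zouzias~\cite{IMSZ10} introduced the model. They gave randomized embeddings, for a sequence fixed in advance, with distortion and dimension polylogarithmic in $n$ and in the \emph{aspect ratio} $\Phi$ (the largest distance divided by the smallest).

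\smallskip\noindent\textbf{Dimension versus Distortion.}
Newman and Rabinovich~\cite{NR20} studied deterministic embeddings. They proved that the optimal distortion into the line is exponential in $n$, and that $D(n,1+\eps)\le 2^{O(n\log n)}(1+1/\eps)^n$. Their lower bounds on the dimension are $\Omega(1/\eps)$ for distortion $1+\eps$, and $\Omega(n/\alpha^2)$ for distortion $\alpha$. They left the range between dimension one and exponential dimension as an open problem.

\begin{question*}[\cite{NR20}]
What is the smallest dimension in which distortion $1+\eps$ can be achieved online? What distortion is possible in dimensions between $1$ and exponential in $n$?
\end{question*}

Bhore, Filtser, and T\'oth~\cite{BFT24} gave a deterministic online embedding into $\ell_2^{n-1}$ with distortion $O(\log n)\cdot\min\{\sqrt{\log\Phi},\sqrt n\}$. In $\ell_\infty^{n-1}$ this yields distortion $O(n\log n)$. To our knowledge, no distortion $n^{o(1)}$ was known for general metrics in any subexponential dimension, and no superlinear lower bound on the dimension was known for any constant $\alpha>1$.

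\subsection{Our Results}

Table~\ref{tab} compares the new bounds with the earlier ones. Our embeddings are non-expansive, while our lower bounds assume no normalization.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Host & Distortion & Dimension & Reference\\ \hline
$\ell_\infty$ & $1+\eps$ & $\le (n/\eps)^{O(n)}$ & \cite{NR20}\\
$\ell_\infty$ & $1+\eps$ & $\ge\Omega(1/\eps)$ & \cite{NR20}\\
any norm & $\alpha$ & $\ge\Omega(n/\alpha^2)$ & \cite{NR20}\\
$\ell_\infty$ & $O(n\log n)$ & $\le n-1$ & \cite{BFT24}\\ \hline
$\ell_\infty$ & $2+\eps$ & $\le O(n\eps^{-1}\log(2/\eps))$ & Theorem~\ref{thm:linear}\\
$\ell_\infty$ & $\frac{2b}{2b-1}<\alpha<\frac{2b-2}{2b-3}$ & $=b^n\cdot n^{\pm O(1)}$ & Theorem~\ref{thm:exp}\\
$\ell_\infty$ & $32k$ & $\le O(n^{1/k}\log^3n\cdot\log2\Phi)$ & Theorem~\ref{thm:aspect}\\
any norm & $\alpha<3/2$ & $\ge n^{(\log n)^{1-o(1)}}$ & Theorem~\ref{thm:norms}\\ \hline
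\end{tabular}
\caption{Deterministic online embeddings of $n$-point metrics. Here $b\ge2$ and $k\ge1$ are integers. The last bound holds for infinitely many $n$.}
\label{tab}
\end{table}

Our first result is that linear dimension suffices for every constant distortion above $2$.

\begin{restatable}{theorem}{ThmLinear}\label{thm:linear}
For every $\eps\in(0,1]$, we have $D(n,2+\eps)=O(n\eps^{-1}\log(2/\eps))$. The algorithm needs to know neither $n$ nor the aspect ratio.
\end{restatable}

Together with the lower bound of~\cite{NR20} (Proposition~\ref{prop:linear}), this gives $D(n,\alpha)=\Theta_\alpha(n)$ for every constant $\alpha>2$. Our second result shows that the constant $2$ cannot be improved, and locates the base of the exponential below it.

\begin{restatable}{theorem}{ThmExp}\label{thm:exp}
Let $\alpha\in(1,2]$ and $\theta=\frac{\alpha}{2\alpha-2}$. For every $n\ge4$,
\[
\frac{\lceil\theta\rceil^{\,n-4}}{n^2}\;\le\; D(n,\alpha)\;\le\; O_\alpha(n^2)\cdot\big(\lfloor\theta\rfloor+1\big)^n .
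\]
\end{restatable}

Thus, up to polynomial factors, the dimension is $2^n$ for $\alpha\in(\frac43,2)$, it is $3^n$ for $\alpha\in(\frac65,\frac43)$, and so on. For distortion $1+\eps$ the base is $\frac1{2\eps}+O(1)$. The two bounds have different bases only at the breakpoints $\alpha=2,\frac43,\frac65,\dots$, which we leave open.

The linear lower bound uses metrics of exponential aspect ratio. Our third result shows that, for moderate aspect ratio, the offline trade-off survives an adaptive adversary.

\begin{restatable}{theorem}{ThmAspect}\label{thm:aspect}
Given $n$, an integer $k\ge1$, and an upper bound $\Phi$ on the aspect ratio, there is a deterministic online embedding into $\ell_\infty^D$ with distortion $32k$ and $D=O(n^{1/k}\log^3n\cdot\log2\Phi)$.
\end{restatable}

A factor $n^{\Omega(1/k)}$ is needed even offline, and dimension $\Omega(\min\{n,\log\Phi\}/k^2)$ is needed online by Proposition~\ref{prop:linear}. Taking $k=\lceil\log n\rceil$ and comparing norms gives a deterministic embedding of polylogarithmic dimension into every $\ell_p$.

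\begin{corollary}
Given $n$ and $\Phi$, for every $p\in[1,\infty]$ there is a deterministic online embedding into $\ell_p^D$ with $D=O(\log^3n\cdot\log2\Phi)$ and distortion $O(D^{1/p}\log n)$.
\end{corollary}

Finally, one might hope to regain near-isometry in polynomial dimension by designing a better norm. This is impossible.

\begin{restatable}{theorem}{ThmNorms}\label{thm:norms}
Fix $\alpha<3/2$. For infinitely many $n$, every normed space that admits a deterministic online embedding of all $n$-point metrics with distortion $\alpha$ has dimension at least $n^{(\log n)^{1-o(1)}}$.
\end{restatable}

\subsection{Technical Ideas}

\noindent\textbf{One Anchor per Pair.}
Consider a pair $x,y$ at distance $\delta$, and let the \emph{anchor} $p$ be the first point to come within distance $\delta/4$ of either of them, say of $x$. All earlier points are far from both, so a coordinate that vanishes on them can still take the values $\delta/4$ at $x$ and $-\delta/4$ at $y$. From the moment $p$ arrives, the function $\delta/2-d(\cdot,p)$ leads to these values. So a coordinate only has to guess $p$ and $\delta$, and it separates the pair by $\delta/2$.

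To keep the number of guesses linear for all aspect ratios, we take anchors from nested online nets and let an isolated net point open no coordinates. Both devices are used in the Euclidean embedding of~\cite{BFT24}, where they limit each point to a constant number of scales.

\smallskip\noindent\textbf{The Staircase.}
Given the anchor, the ideal value of a new point is known to lie in an interval of length $\delta/2$. Guessing one of $b$ subintervals for each point costs a factor $b^n$, and reduces the loss in separation to $\delta/(2b)$. An equilateral set followed by just two points shows that these guesses are necessary.

\smallskip\noindent\textbf{Choosing a Time.}
For Theorem~\ref{thm:aspect} we decompose every prefix of the input offline. The decomposition of a prefix can serve a point $x$ if the prefix is close to $x$, but was not very close before its last point arrived. The suitable prefixes form an interval of times, and we use the time divisible by the largest power of two. Times with the same power of two never compete for a point, so they can share coordinates.

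\smallskip\noindent\textbf{From Norms to Communication.}
For Theorem~\ref{thm:norms} we compare different continuations of the same input. One continuation produces a linear functional, and another produces a vector. We arrange that the sign of their pairing solves a clique versus independent set problem~\cite{Yan91}. The dimension is then bounded below by an approximate rank.

\subsection{Related Work}

\noindent\textbf{Other Online Embeddings.}
Licht, Newman, and Rabinovich~\cite{LNR26} study constant dimension, and obtain polynomial distortion for special families of metrics. Online embeddings into random trees are studied in~\cite{IMSZ10,BFU20,BFT24}. Coester and Huang~\cite{CH26} relax that model by allowing embedded distances to decrease.

\smallskip\noindent\textbf{Earlier Techniques.}
Branching over the possible values of a Lipschitz function is the method of~\cite{NR20}. Coordinates that vanish on a prefix of an ordering also underlie the offline prioritized embeddings of~\cite{EFN18,FGK20}. Turning colored clusters into $\ell_\infty$ coordinates is standard; see~\cite{KLMN05}. Our rule for choosing a time is the usual conflict-free coloring of intervals~\cite{ELRS03}, a relative of the logarithmic method~\cite{BS80}.

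\section{Preliminaries}

Logarithms are to base $2$. Let $X$ be the set of all the points that eventually arrive. Let $A_t$ be the set of the first $t$ points, with $A_t=X$ for $t\ge|X|$, and put
\[
\rho_t(z)=d(z,A_t),\qquad \rho_0\equiv\infty .
\]
A function $\varphi:X\to\R$ is \emph{online} if $\varphi(x_t)$ is determined by the distances within $A_t$. For $t\ge1$ the function $\rho_t$ is online and $1$-Lipschitz, and it vanishes on $A_t$. An online function that vanishes on $A_{t-1}$ can be \emph{opened} at time $t$, by assigning it to a coordinate that has been zero so far.

\paragraph{Nested Nets.}
We use the online nets of~\cite[Lemma~1]{BFT24}; see also~\cite{GGN06}. The point $x_1$ has rank $\infty$. For $t\ge2$, take the smallest $i\in\Z$ such that some earlier point of rank at least $i$ is within distance $2^i$ of $x_t$, and give $x_t$ rank $i-1$. Let $N_i$ be the set of points of rank at least $i$. Then:
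\begin{itemize}
\item[(N1)] Distinct points of $N_i$ are at distance more than $2^i$.
\item[(N2)] Every point $z$ has a \emph{representative} $z'\in N_i$ that arrives no later than $z$ and satisfies $d(z,z')\le2^{i+1}$.
\end{itemize}
Property (N1) is immediate. For (N2), repeatedly move from a point of rank $j<i$ to an earlier point of larger rank within distance $2^{j+1}$. The total length of these moves is less than $2^{i+1}$.

Fix an integer $K\ge16$ and let $h=\lceil\log(16K)\rceil$. A point $q\in N_i$ is \emph{crowded at level $i$} if some earlier point of $N_i$ is within distance $8K\cdot2^i$ of it. Otherwise it is \emph{lonely at level $i$}. The \emph{level} of a pair at distance $\delta$ is the integer $i$ with $K2^i\le\delta<2K2^i$.

\begin{lemma}\label{lem:count}
Among $n$ points, there are at most $2hn$ pairs $(q,i)$ such that $q$ is crowded at level $i$.
\end{lemma}
\begin{proof}
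Let $W_i=N_i\setminus N_{i+h}$. Every point lies in at most $h$ of these sets. A point $q$ crowded at level $i$ lies in $W_i$ or in $N_{i+h}$. In the latter case, assign to $q$ an earlier point of $N_i$ within distance $8K2^i\le2^{i+h-1}$. By (N1) at level $i+h$, this point lies in $W_i$, and it is not assigned to any other point of $N_{i+h}$. So at most $2|W_i|$ points are crowded at level $i$. Now sum over $i$.
\end{proof}

\section{Linear Dimension above Distortion Two: Proof of Theorem~\ref{thm:linear}}

\ThmLinear*

\paragraph{The Coordinates.}
For a time $t\ge2$, a point $p\in A_t$, and $c\in\R$, define
\[
\varphi_{t,p,c}(z)=\med\big\{-\rho_{t-1}(z),\;c-d(z,p),\;\rho_{t-1}(z)\big\},
\]
where $\med$ denotes the median. This function is $1$-Lipschitz, it vanishes on $A_{t-1}$, and it can be opened at time $t$. It satisfies
\begin{equation}\label{eq:med}
\min\{c-d(z,p),\,\rho_{t-1}(z)\}\;\le\;\varphi_{t,p,c}(z)\;\le\;\max\{c-d(z,p),\,-\rho_{t-1}(z)\}.
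\end{equation}

\paragraph{The Algorithm.}
Set $K=8+\lceil16/\eps\rceil$. When $q=x_t$ arrives, do the following for every level $i$ at which $q$ is crowded.
\begin{enumerate}
\item Open $\varphi_{t,q,j2^i}$ for $j=0,1,\dots,K-1$.
\item If a point $p\in A_{t-1}\cap N_i$ is lonely at level $i$ and $d(p,q)\le4K2^i$, open $\varphi_{t,p,0}$.
\end{enumerate}
Two lonely points of level $i$ are more than $8K2^i$ apart, so at most one point $p$ qualifies in step~2. By Lemma~\ref{lem:count}, we open at most $2h(K+1)n=O(n\eps^{-1}\log(2/\eps))$ coordinates.

\begin{lemma}\label{lem:sep}
For every pair $x,y$ at distance $\delta>0$, some opened coordinate $\varphi$ satisfies $|\varphi(x)-\varphi(y)|\ge(\frac12-\frac4K)\delta$.
\end{lemma}
\begin{proof}
Let $i$ be the level of the pair and let $\eta=2^i$, so that $K\eta\le\delta<2K\eta$. Since $2\eta\le\delta/4$, by (N2) some point of $N_i$ is within distance $\delta/4$ of $\{x,y\}$. Let $p$ be the earliest such point. By symmetry we may assume that
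\[
d(p,x)\le\delta/4,\qquad\text{and hence}\qquad 3\delta/4\le d(p,y)\le5\delta/4 .
\]

\smallskip\noindent\emph{Case 1: $p$ is crowded at level $i$.}
Write $p=x_t$. The representative of any $z\in A_{t-1}$ arrives before $p$, so it is farther than $\delta/4$ from both $x$ and $y$. Thus $\rho_{t-1}(x),\rho_{t-1}(y)\ge\delta/4-2\eta$. Let $c=\eta\lfloor\delta/(2\eta)\rfloor$, so that $\delta/2-\eta<c\le\delta/2$. The coordinate $\varphi=\varphi_{t,p,c}$ was opened in step~1. We have $c-d(x,p)\ge\delta/4-\eta$ and $c-d(y,p)\le-\delta/4$. By \eqref{eq:med},
\[
\varphi(x)\ge\delta/4-2\eta,\qquad \varphi(y)\le-\delta/4+2\eta .
\]

\smallskip\noindent\emph{Case 2: $p$ is lonely at level $i$.}
The representative $y'$ of $y$ differs from $p$, and $d(p,y')\le5\delta/4+2\eta\le4K\eta$. So we may let $q=x_t$ be the earliest point of $N_i\setminus\{p\}$ within distance $4K\eta$ of $p$. As $p$ is lonely, $q$ arrives after $p$, and therefore $q$ is crowded. Hence $\varphi=\varphi_{t,p,0}$ was opened in step~2.

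The representative $z'$ of any $z\in A_{t-1}$ either equals $p$ or satisfies $d(z',p)>4K\eta>2\delta$. In both cases $d(z',y)\ge3\delta/4$. Thus $\rho_{t-1}(y)\ge3\delta/4-2\eta$. By \eqref{eq:med},
\[
\varphi(x)\ge-\delta/4,\qquad\varphi(y)\le-3\delta/4+2\eta .
\]

\smallskip
In both cases $\varphi(x)-\varphi(y)\ge\delta/2-4\eta$, and $\eta\le\delta/K$.
\end{proof}

All the coordinates are $1$-Lipschitz. By Lemma~\ref{lem:sep}, the distortion is at most $\frac{2K}{K-8}=2+\frac{16}{K-8}\le2+\eps$. This proves Theorem~\ref{thm:linear}. \qed

\section{Exponential Dimension below Distortion Two: Proof of Theorem~\ref{thm:exp}}

\ThmExp*

\subsection{The Lower Bound}

Let $b=\lceil\theta\rceil$. We may assume that $b\ge2$, since otherwise there is nothing to prove. Let $\Psi=\{-1+\frac{2j}{b-1}:0\le j\le b-1\}$ consist of $b$ equally spaced values in $[-1,1]$.

The adversary first presents a set $A$ of $m=n-2$ points at pairwise distance $2$. It then chooses a function $\psi:A\to\Psi$ and presents two points $x,y$ with
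\[
d(x,a)=2-\psi(a),\qquad d(y,a)=2+\psi(a)\quad(a\in A),\qquad d(x,y)=4 .
\]
This is a metric: the distances from $x$ and $y$ to $A$ lie in $[1,3]$, and $d(x,a)+d(a,y)=4$.

Let $f_1,\dots,f_D$ be the coordinates of an online embedding with distortion at most $\alpha$. Their values on $A$ do not depend on $\psi$. Say that $f_j$ \emph{serves} $\psi$ if there are $\lambda,c\in\R$ such that
\[
|\lambda f_j(a)+c-\psi(a)|<\tfrac1{b-1}\qquad\text{for all }a\in A .
\]

\begin{lemma}
Every $\psi$ is served by some coordinate.
\end{lemma}
\begin{proof}
Run the algorithm on the input given by $\psi$, and rescale the result to have Lipschitz constant $1$. Some coordinate separates $x$ and $y$ by at least $4/\alpha$. After a shift and possibly a change of sign, we obtain a $1$-Lipschitz function $\varphi=\lambda f_j+c$ with $\varphi(x)=-\varphi(y)\ge2/\alpha$. For $a\in A$,
\[
\tfrac2\alpha-2+\psi(a)\le\varphi(x)-d(x,a)\le\varphi(a)\le\varphi(y)+d(y,a)\le-\tfrac2\alpha+2+\psi(a).
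\]
Hence $|\varphi(a)-\psi(a)|\le2-\frac2\alpha=\frac1\theta<\frac1{b-1}$.
\end{proof}

Fix $j$. In the $(\lambda,c)$-plane, draw the line $\lambda f_j(a)+c=\mu$ for every $a\in A$ and every midpoint $\mu$ of two consecutive values of $\Psi$. These are at most $M=m(b-1)$ lines. They cut the plane into at most $1+M(M+1)/2\le M^2$ open cells. If $(\lambda,c)$ witnesses that $f_j$ serves $\psi$, then it lies in an open cell, and this cell determines $\psi$. So each coordinate serves at most $M^2$ of the $b^m$ functions, and $D\ge b^m/M^2\ge b^{n-4}/n^2$. \qed

\subsection{The Upper Bound}

We first show how to make an online function Lipschitz without leaving given bounds.

\begin{lemma}\label{lem:clamp}
For every online function $\tau$ there is an online $1$-Lipschitz function $\varphi$ with the following properties. If $\tau$ vanishes on $A_t$, then so does $\varphi$. If $L,U:X\to\R$ are $1$-Lipschitz and $L\le\tau\le U$, then $L\le\varphi\le U$.
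\end{lemma}
\begin{proof}
Let $\varphi(x_1)=\tau(x_1)$. For $t\ge2$, let $\varphi(x_t)$ be the point nearest to $\tau(x_t)$ in the interval
\[
\Big[\max_{s<t}\big(\varphi(x_s)-d(x_s,x_t)\big),\ \min_{s<t}\big(\varphi(x_s)+d(x_s,x_t)\big)\Big].
\]
This interval is nonempty because $\varphi$ is $1$-Lipschitz on $A_{t-1}$, and any value in it keeps $\varphi$ $1$-Lipschitz. The first property is clear. For the second, by induction the left endpoint is at most $U(x_t)$ and the right endpoint is at least $L(x_t)$. So moving $\tau(x_t)$ into the interval keeps it in $[L(x_t),U(x_t)]$.
\end{proof}

\paragraph{The Algorithm.}
Let $b=\lfloor\theta\rfloor+1$. Then $\frac1{2b}<\frac1{2\theta}=1-\frac1\alpha$, so we can choose $K\ge16$, depending only on $\alpha$, with
\begin{equation}\label{eq:K}
1-\frac1{2b}-\frac8K\ge\frac1\alpha .
\end{equation}
For a level $i$, write $\eta=2^i$, and let $t_i\ge2$ be the arrival time of the first point crowded at level $i$, if there is one. At time $t_i$ we open one coordinate for every choice of
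\[
s\in[n],\qquad \Delta\in\{K\eta,(K+1)\eta,\dots,(2K-1)\eta\},\qquad r\in\eta\Z\cap[-K\eta,K\eta],\qquad\sigma\in[b]^n .
\]
This coordinate is obtained by applying Lemma~\ref{lem:clamp} to the function $\tau$ that vanishes on $A_{t_i-1}$ and is given for $t\ge t_i$ by
\[
\tau(x_t)=r+\frac{2\sigma_t-1-b}{4b}\,\Delta+
\begin{cases}0&\text{if }t<s,\\ \Delta/2-d(x_t,x_s)&\text{if }t\ge s.\end{cases}
\]
By Lemma~\ref{lem:count}, at most $2hn$ levels have a crowded point. The dimension is therefore at most $2hn^2K(2K+1)\,b^n$.

\paragraph{The Analysis.}
Fix a pair $x,y$ at distance $\delta$, and let $i$ be its level. The representatives of $x$ and $y$ are distinct and within distance $\delta+4\eta\le8K\eta$. The later one is crowded, so $t_i$ exists. Let $p=x_s$ be the earliest point of $X$ within distance $\delta/4$ of $\{x,y\}$, and assume that $d(p,x)\le\delta/4$. Define
\[
\psi_-(z)=\delta/2-d(z,x),\qquad\psi_+(z)=d(z,y)-\delta/2,
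\]
so that $\psi_-\le\psi_+$. Further, let
\[
r^*=\min\{\rho_{t_i-1}(x),\delta\}-\frac\delta2,\qquad e=\frac{\delta}{4b}+4\eta,\qquad L=r^*+\psi_--e,\qquad U=r^*+\psi_++e .
\]
Let $\Delta=\eta\lfloor\delta/\eta\rfloor$, and let $r$ be a multiple of $\eta$ nearest to $r^*$. As $|r^*|\le\delta/2<K\eta$, both are permitted choices.

\begin{lemma}\label{lem:envelope}
For these $s,\Delta,r$, there is a $\sigma\in[b]^n$ such that $L\le\tau\le U$ on $X$.
\end{lemma}
\begin{proof}
First let $z\in A_{t_i-1}$, so that $\tau(z)=0$. We have $L(z)\le\rho_{t_i-1}(x)-d(z,x)\le0$. Also,
\[
U(z)=\min\{\rho_{t_i-1}(x),\delta\}+d(z,y)-\delta+e .
\]
This is nonnegative if $\rho_{t_i-1}(x)\ge\delta$ or $d(z,y)\ge\delta$. Otherwise let $z_0\in A_{t_i-1}$ be nearest to $x$. Then $d(z,z_0)<3\delta$, so the representatives of $z$ and $z_0$ are within distance $3\delta+4\eta\le8K\eta$. No point of $A_{t_i-1}$ is crowded at level $i$, so these representatives coincide. Hence $d(z,z_0)\le4\eta$ and $\delta\le\rho_{t_i-1}(x)+4\eta+d(z,y)$, which gives $U(z)\ge0$.

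Now let $z=x_t$ with $t\ge t_i$. Put $g=0$ if $t<s$, and $g=\delta/2-d(z,p)$ if $t\ge s$. We claim that some $w\in[\psi_-(z),\psi_+(z)]$ satisfies $|w-g|\le\delta/4$. If $t<s$, then $\psi_-(z)<\delta/4$ and $\psi_+(z)>-\delta/4$ by the choice of $p$, so we can take the point of the interval nearest to $0$. If $t\ge s$, take $w=\psi_-(z)$, for which $|w-g|\le d(p,x)\le\delta/4$.

The numbers $\frac{2j-1-b}{4b}\delta$, for $j\in[b]$, are the centers of $b$ intervals of length $\frac\delta{2b}$ that cover $[-\frac\delta4,\frac\delta4]$. So we can choose $\sigma_t$ with
\[
\Big|\,g+\frac{2\sigma_t-1-b}{4b}\,\delta-w\,\Big|\le\frac\delta{4b}.
\]
Replacing $\delta$ by $\Delta$ and $r^*$ by $r$ introduces an error of at most $\frac\eta2+\frac\eta4+\frac\eta2$. Thus $|\tau(z)-(r^*+w)|\le e$, as required.
\end{proof}

The functions $L$ and $U$ are $1$-Lipschitz. By Lemmas~\ref{lem:clamp} and~\ref{lem:envelope}, some coordinate $\varphi$ satisfies
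\[
\varphi(x)-\varphi(y)\ge L(x)-U(y)=\delta-2e\ge\Big(1-\frac1{2b}-\frac8K\Big)\delta .
\]
By \eqref{eq:K}, this is at least $\delta/\alpha$. Theorem~\ref{thm:exp} follows. \qed

\section{Bounded Aspect Ratio: Proof of Theorem~\ref{thm:aspect}}

\ThmAspect*

We start with the standard ball-growing decomposition~\cite{AP90}. Let $\chi=\lfloor n^{1/k}\ln n\rfloor+1$.

\begin{lemma}\label{lem:ball}
For every $R>0$, a metric space with at most $n$ points can be partitioned into clusters of diameter at most $2(k-1)R$, colored with $\chi$ colors, so that distinct clusters of the same color are more than $R$ apart.
\end{lemma}
\begin{proof}
For each color in turn, let $Y$ be the set of uncolored points. While $Y\neq\emptyset$, pick $v\in Y$ and $j\in\{0,\dots,k-1\}$ with $|B(v,(j+1)R)\cap Y|\le n^{1/k}|B(v,jR)\cap Y|$, where balls are closed. Such a $j$ exists, since otherwise $|Y|>n$. Make $B(v,jR)\cap Y$ a cluster of the current color, and remove $B(v,(j+1)R)$ from $Y$. Each color takes at least an $n^{-1/k}$ fraction of the uncolored points, so $\chi$ colors suffice.
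\end{proof}

Fix $r>0$. When $x_s$ arrives, apply Lemma~\ref{lem:ball} to $A_s$ with $R=8r$. Let $\nu(s)$ be the largest $\ell$ such that $2^\ell$ divides $s$, and put $s^\pm=s\pm2^{\nu(s)}$. For each cluster $C$ of $A_s$, define the \emph{bump}
\[
\beta_{s,C}(z)=\max\Big\{0,\ \min\big\{\rho_{s^-}(z)-2r,\ \ 2r-\rho_{s^+}(z),\ \ \rho_{s-1}(z),\ \ 4r-d(z,C)\big\}\Big\}.
\]
It is $1$-Lipschitz. It vanishes on $A_{s-1}$, and $C$ is known from time $s$ on, so it is online. Its \emph{support} is the set where it is positive, and its \emph{type} is the pair consisting of $\nu(s)$ and the color of $C$.

\begin{lemma}\label{lem:bumps}
\begin{enumerate}
\item[(a)] The support of every bump has diameter less than $16kr$.
\item[(b)] Distinct bumps of the same type have disjoint supports.
\item[(c)] For every $x\in X$, some bump satisfies $\beta_{s,C}(x)\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
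(a) The support lies within distance $4r$ of $C$, and $C$ has diameter at most $16(k-1)r$.

(b) For bumps with the same $s$, this holds because their clusters are more than $8r$ apart. Suppose that $s<u$ and $\nu(s)=\nu(u)$. Then $s^+\le u^-$. A point $z$ in both supports would satisfy $2r<\rho_{u^-}(z)\le\rho_{s^+}(z)<2r$, a contradiction.

(c) Let $T_3$ be the first time at which $\rho_t(x)\le3r$, and let $T_1$ be the first time at which $\rho_t(x)\le r$. Then $1\le T_3\le T_1\le|X|$. Choose $s\in[T_3,T_1]$ maximizing $\nu(s)$. Both $s^-$ and $s^+$ are divisible by $2^{\nu(s)+1}$, so
\[
s^-<T_3\le s\le T_1<s^+ .
\]
These four inequalities give, in order, $\rho_{s^-}(x)>3r$, $\rho_s(x)\le3r$, $\rho_{s-1}(x)>r$, and $\rho_{s^+}(x)\le r$. Let $C$ be the cluster containing a point of $A_s$ nearest to $x$. All four terms of the minimum are then at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aspect}]
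Name each bump by the time $s$ and the index of the earliest point of $C$, using $2\lceil\log n\rceil$ bits. For each type, each bit position, and each bit value, take one coordinate: the sum of all bumps of that type whose name has that value in that position. By Lemma~\ref{lem:bumps}(b) this sum equals the maximum of its terms, so it is $1$-Lipschitz. There are $O(\chi\log^2n)=O(n^{1/k}\log^3n)$ such coordinates.

Suppose that $d(x,y)\ge16kr$. By (c), some bump $\beta$ has $\beta(x)\ge r$. By (a), we have $\beta(y)=0$. By (b), at most one bump of the same type is positive at $y$, and its name differs from the name of $\beta$ in some bit. So some coordinate includes $\beta$ and no bump that is positive at $y$. It separates $x$ and $y$ by at least $r$.

Every distance lies between $d(x_1,x_2)/\Phi$ and $\Phi\cdot d(x_1,x_2)$. So once $x_2$ arrives, we can fix $O(\log2\Phi)$ powers of two $r$ such that every pair satisfies $16kr\le d(x,y)<32kr$ for one of them. Use the coordinates above for all these values of $r$. Subtract from each coordinate its value at $x_1$, so that $x_1$ can be mapped to the origin before the values of $r$ are known. The embedding is non-expansive, and it contracts by a factor of at most $32k$.
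\end{proof}

\section{Lower Bounds for General Normed Spaces}

\subsection{Linear Dimension is Necessary}

The following bound is due to Newman and Rabinovich~\cite{NR20}. We include their argument in order to record its dependence on the aspect ratio.

\begin{proposition}\label{prop:linear}
If a normed space of dimension $D$ admits an online embedding with distortion $\alpha$ for all sequences of at most $n$ points with aspect ratio at most $\Phi$, then $\alpha^2D\ge\min\{\lfloor n/2\rfloor,\lfloor\log\Phi\rfloor+1\}$.
\end{proposition}
\begin{proof}
By John's theorem there is a Euclidean norm with $\|\cdot\|\le|\cdot|\le\sqrt D\,\|\cdot\|$. Start with one edge of length $1$. In each round, replace the current edge $uv$, of length $\ell$, by a cycle $u,w,v,w'$ with edges of length $\ell/2$, and present $w$ and $w'$. In the shortest path metric the old distances are unchanged, and $d(w,w')=\ell$. Continue with the new edge whose image is longest in $|\cdot|$. After $T$ rounds there are $2T+2$ points, and the aspect ratio is $2^T$.

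Rescale the final embedding so that its smallest ratio in $\|\cdot\|$ is $1$. In a Euclidean quadrilateral, the sum of the squared sides is at least the sum of the squared diagonals. So the squared stretch of the current edge in $|\cdot|$ grows by at least $1$ in each round. It starts at $1$ or more and is at most $\alpha^2D$. Hence $\alpha^2D\ge T+1$.
\end{proof}

\subsection{Distortion below \texorpdfstring{$3/2$}{3/2}: Proof of Theorem~\ref{thm:norms}}

\ThmNorms*

For a matrix $F$ with entries $\pm1$, let $\rk_\gamma F$ be the least rank of a real matrix within distance $\gamma$ of $F$ in every entry. A \emph{rectangle} is a product of a nonempty set of rows and a nonempty set of columns. It is \emph{positive} or \emph{negative} if $F$ has that sign throughout it.

\begin{lemma}\label{lem:reduction}
For every $\alpha\in[1,3/2)$ there are $J\in\mathbb N$ and $\gamma<1$ with the following property. Let $F$ be a sign matrix with no constant row, covered by at most $m$ positive and negative rectangles in total. If a normed space $V$ admits an online embedding with distortion $\alpha$ for sequences of at most $J(m+2)$ points, then $\dim V\ge\rk_\gamma F-1$.
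\end{lemma}
\begin{proof}
Let $\eps=\frac12(\frac3\alpha-2)\in(0,\frac12]$ and $J=\lfloor\log_{1+\eps}\alpha\rfloor+1$.

\smallskip\noindent\emph{The metric.}
Let $A$ be the set of rectangles in the cover. Two of them are at distance $4$ if they have opposite signs and share a row, and at distance $2$ otherwise. Rectangles of opposite signs cannot share both a row and a column. So any two rectangles that share a column are at distance $2$. We extend $A$ in two ways, each time taking the shortest path metric.
\begin{itemize}
\item For a column $v$, add a point $z_v$, joined by unit edges to all the rectangles that meet column $v$.
\item For a row $u$, add two points $x_u$ and $y_u$. Join $x_u$ by unit edges to the positive rectangles that meet row $u$, and join $y_u$ to the negative ones.
\end{itemize}
Neither extension changes the distances in $A$. In the second one, $d(x_u,y_u)=6$, and every rectangle that meets row $u$ is within distance $5$ of both new points.

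\smallskip\noindent\emph{Fixing the scale.}
The adversary works in phases. In each phase it presents a new copy of $A$, keeping the points of different phases at distance $100$. If adding some $z_v$ to this copy would increase the Lipschitz constant of the embedding by a factor greater than $1+\eps$, it adds that point and starts another phase.

Once two points have arrived, the Lipschitz constant can grow by a total factor of at most $\alpha$. So within $J$ phases we reach a sequence $H$, ending in a copy of $A$, for which no such $z_v$ exists. Normalize so that the embedding $f$ has Lipschitz constant $1$ on $H$. Every continuation considered below has at most $J(m+2)$ points.

\smallskip\noindent\emph{Vectors and functionals.}
Let $w_v\in V$ be the image of $z_v$ when it arrives right after $H$. Then $\|w_v-f(a)\|\le1+\eps$ for every rectangle $a$ that meets column $v$.

Next, suppose that $x_u,y_u$ arrive right after $H$. The Lipschitz constant $\Lambda$ of this run lies in $[1,\alpha]$, and $\|f(x_u)-f(y_u)\|\ge6\Lambda/\alpha$. Choose a linear functional $g_u$ of norm $1$ with $g_u(f(x_u)-f(y_u))=\|f(x_u)-f(y_u)\|$, and set
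\[
h_u(w)=g_u\Big(w-\frac{f(x_u)+f(y_u)}2\Big).
\]
For a positive rectangle $a$ that meets row $u$, we get $h_u(f(a))\ge3\Lambda/\alpha-\Lambda\ge3/\alpha-1$. For a negative one, $h_u(f(a))\le-(3/\alpha-1)$. In both cases $|h_u(f(a))|\le5\alpha$.

\smallskip\noindent\emph{The matrix.}
The matrix $M(u,v)=h_u(w_v)$ has rank at most $\dim V+1$. Every entry $(u,v)$ lies in a rectangle $a$ of sign $F(u,v)$, and $|h_u(w_v)-h_u(f(a))|\le1+\eps$. Therefore
\[
\eps=\frac3\alpha-1-(1+\eps)\;\le\;F(u,v)\,M(u,v)\;\le\;5\alpha+1+\eps\le9 .
\]
So $M/9$ approximates $F$ within $\gamma=1-\eps/9$.
\end{proof}

It remains to find matrices with small covers and large approximate rank. Let $G:\{0,1\}^t\to\{\pm1\}$. A \emph{certificate} is a partial assignment that determines the value of $G$. The \emph{certificate complexity} $\kappa(G)$ is the least $\kappa$ such that every input extends a certificate with at most $\kappa$ variables. Let $\deg_\gamma G$ be the least degree of a real polynomial that approximates $G$ pointwise within $\gamma$. For fixed $\gamma\in(0,1)$, it is $\Theta_\gamma(\deg_{1/3}G)$. We use two published results.
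\begin{itemize}
\item \textbf{Bun and Thaler~\cite{BT17}.} There is a sequence of functions $G$ with $\kappa(G)\to\infty$ and $\deg_{1/3}G\ge\kappa(G)^{2-o(1)}$.
\item \textbf{Sherstov~\cite[Theorem~1.4]{She11}.} Let $F$ have rows $u\in\{0,1\}^{t\times2}$, columns $(j,w)\in\{1,2\}^t\times\{0,1\}^t$, and entries $G(u_{1,j_1}\oplus w_1,\dots,u_{t,j_t}\oplus w_t)$. Then for $0\le\gamma\le\gamma'<1$,
\[
\rk_\gamma F\ge\Big(\frac{\gamma'-\gamma}{1+\gamma}\Big)^2\,2^{\deg_{\gamma'}G}.
\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Take $G$ from the first result and $F$ from the second, and write $\kappa=\kappa(G)$. Since $G$ is not constant and $w$ is arbitrary, no row of $F$ is constant.

For each value $\sigma=\pm1$, we cover $G^{-1}(\sigma)$ by at most $\kappa^\kappa$ certificates of size at most $\kappa$, using the usual branching argument. Start from the empty assignment. If the current assignment $\pi$ does not force the value $\sigma$, choose a certificate $\pi'$ for $-\sigma$, of size at most $\kappa$, that is consistent with $\pi$. Every certificate for $\sigma$ that extends $\pi$ contradicts $\pi'$ on a variable not assigned by $\pi$. Branch on these at most $\kappa$ variables, giving the chosen one the value opposite to its value in $\pi'$, and stop at depth $\kappa$. The tree has at most $\kappa^\kappa$ leaves. Every certificate for $\sigma$ of size at most $\kappa$ extends a leaf that forces $\sigma$.

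Each such leaf yields at most $4^\kappa$ rectangles of sign $\sigma$: for each of its variables $i$, fix $j_i$ and $w_i$, and then fix $u_{i,j_i}$ to produce the required value. Thus $F$ is covered by at most $m=2(4\kappa)^\kappa$ positive and negative rectangles.

Apply Lemma~\ref{lem:reduction} with $n=J(m+2)$, so that $\log n=O(\kappa\log\kappa)$. Sherstov's bound with $\gamma'=(1+\gamma)/2$ gives
\[
\log(\dim V+1)\ge\Omega(\deg_{1/3}G)-O(1)\ge\kappa^{2-o(1)}\ge(\log n)^{2-o(1)}. \qedhere
\]
\end{proof}

\section{Conclusions}

For constant distortion, the dimension of deterministic online embeddings into $\ell_\infty$ is linear above $2$ and exponential below $2$, with an integer base that increases in steps as the distortion approaches $1$. The following cases are not resolved here.
\begin{enumerate}
\item What is $D(n,\alpha)$ at the breakpoints $\alpha=\frac{2b}{2b-1}$? In particular, is $D(n,2)$ polynomial? Theorem~\ref{thm:linear} gives polynomial dimension for distortion $2+n^{-c}$, for every constant $c$.
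\item When $\alpha$ grows with $n$ and the aspect ratio is unrestricted, our upper bound remains $O(n)$, while the lower bound is $\Omega(n/\alpha^2)$. Is the latter tight up to logarithmic factors?
\item For an arbitrary normed host, the threshold for polynomial dimension lies between $3/2$ and $2$. Where is it? Is there a norm that allows distortion $1+\eps$ in quasi-polynomial dimension?
\end{enumerate}

\end{document}
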